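\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\Hp}{H^2_{\operatorname{prim}}}

\begin{document}
\title{EPW cubes from pairs of dual EPW sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a dominant rational map from the incidence divisor in the product of a double EPW sextic and its dual to the double EPW cube of the same Lagrangian. Combined with the Lefschetz hyperplane theorem and the Fujiki relation, this map gives a short proof of a theorem of Kapustka, Kapustka and Mongardi: the double EPW sextic and the double EPW cube have isometric primitive integral Hodge structures in degree two.
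\end{abstract}
\maketitle

\section{Introduction}

Fix a complex vector space $W$ of dimension $6$ and a volume form on it, so that the wedge product becomes a symplectic form on $\bw3W$. A Lagrangian subspace $A\subset \bw3W$ determines three varieties:
\begin{align*}
X_A&:=\{[v]\in \PP(W)\mid A\cap (v\wedge \bw2W)\neq 0\},\\
X_{A^\vee}&:=\{[H]\in \PP(W^\vee)\mid A\cap \bw3H\neq 0\},\\
Y_A&:=\{[U]\in G(3,W)\mid \dim A\cap (\bw2U\wedge W)\geq 2\}.
\end{align*}
They are the EPW sextic, the dual EPW sextic and the EPW cube; points of $\PP(W^\vee)$ are viewed as hyperplanes $H\subset W$. By work of O'Grady \cite{O1} and of Iliev, Kapustka, Kapustka and Ranestad \cite{IKKR}, for general $A$ they have double covers $\tX_A$, $\tX_{A^\vee}$ and $\tY_A$ which are polarized hyper-K\"ahler manifolds, of dimensions $4$, $4$ and $6$.

For each of these manifolds we write $q$ for the Beauville--Bogomolov--Fujiki form on the second cohomology, and $\Hp$ for the orthogonal complement of the polarization. Our purpose is to give a short proof of the following theorem of G.~Kapustka, M.~Kapustka and Mongardi \cite[Theorem 1.1]{KKM}.

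\begin{thm}\label{thm:main}
For every general Lagrangian $A\subset \bw3W$ there is an isometry of polarized integral Hodge structures
$$\Hp(\tY_A,\ZZ)\cong \Hp(\tX_A,\ZZ).$$
\end{thm}

\noindent The word general refers to the explicit open condition \eqref{eq:general} below, which is the one imposed in \cite{KKM}.

The proof in \cite{KKM}, the only earlier one known to us, starts from a correspondence between $X_A$ and $Y_A$ acting on cohomology of degree four. From its action on symmetric squares, as $A$ varies, one extracts an isometry in degree two with complex coefficients. Integrality is then obtained by specializing to Lagrangians containing a decomposable vector, where both manifolds are described as moduli spaces of twisted sheaves on K3 surfaces. The theorem is used in \cite{KKM} to realize very general double EPW cubes as moduli spaces of stable objects, and in \cite{FGLZ} to relate them to twisted cubics on Gushel--Mukai fourfolds.

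We work in degree two and over $\ZZ$ from the start, and we use neither degenerations nor moduli of sheaves. This becomes possible when both sextics are taken into account. Let
$$D\subset \tX_A\times \tX_{A^\vee}$$
be the ample divisor defined by the incidence condition $v\in H$.

\begin{thm}\label{thm:map}
For every general Lagrangian $A$ there is a dominant rational map $f\colon D\dashrightarrow \tY_A$. If $\tY_A$ has Picard number one, then on a resolution of $f$ the pullback of any class in $\Hp(\tY_A,\ZZ)$ comes from a unique class in $\Hp(\tX_A,\ZZ)\oplus \Hp(\tX_{A^\vee},\ZZ)$, and each of the two components defines an integral Hodge isometry.
\end{thm}

The map comes from linear algebra: a general flag $v\in H$ on the two sextics determines two points of $Y_A$. The Lefschetz theorem allows us to choose one of them, to lift it to $\tY_A$, and to extend the pulled back classes to the product. The two resulting maps multiply $q$ by positive integers $m_1$ and $m_2$, and the Fujiki relation shows that the fibers of $f$ have degree $6m_1m_2^2$ in $\PP(W)$. These fibers lie on plane sections of the sextic $X_A$, so $m_1=m_2=1$. Theorem \ref{thm:main} follows because periods vary holomorphically. The same argument gives an isometry between the primitive Hodge structures of $\tX_A$ and $\tX_{A^\vee}$, which is due, in a more precise form, to O'Grady \cite{O2}.

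Several ideas behind the construction come from earlier work, although the results in this paragraph are not used in the proofs. Flags $v\in H$ of the kind we need were considered by Debarre and Kuznetsov \cite[Section 4.5]{DK} for dual Gushel--Mukai varieties. The pair of lines in Lemma \ref{lem:flag} corresponds to a singular fiber of their first quadric fibration (see also \cite[Section 3.2.1]{LMV}), and their second quadric fibration relates lines to $Y_A$ \cite[Propositions 4.5 and 4.10]{DK}. The existence of $f$ is suggested by the picture of Perry, Pertusi and Zhao \cite[Section 5.4]{PPZ}, in which the Mukai vector of the cube is the sum of those of the two sextics. A model for $f$ is Voisin's map from the square of the variety of lines on a cubic fourfold to the Lehn--Lehn--Sorger--van Straten eightfold \cite{V}. For that eightfold the analogue of Theorem \ref{thm:main} was proved by Addington and Giovenzana \cite{AG}.

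Section \ref{sec:prel} lists the facts that we take from the literature. In Section \ref{sec:divisor} we study the topology and the $2$-forms of $D$, and in Section \ref{sec:map} we construct $f$ and bound the degree of its fibers. Theorem \ref{thm:map} is proved in Section \ref{sec:hodge}, and Theorem \ref{thm:main} in Section \ref{sec:periods}.

\section{Preliminaries}\label{sec:prel}

A non-zero vector $v\in W$, a hyperplane $H\subset W$ and a $3$-space $U\subset W$ give Lagrangian subspaces
$$F_v:=v\wedge\bw2W=\{a\in\bw3W\mid v\wedge a=0\},\qquad \bw3H,\qquad T_U:=\bw2U\wedge W.$$
We put $K_U:=A\cap T_U$. The Lagrangian $A$ is called \emph{general} if, for all $v$, $H$ and $U$,
\begin{equation}\label{eq:general}
\PP(A)\cap G(3,W)=\emptyset,\qquad \dim A\cap F_v\leq 2,\qquad \dim A\cap\bw3H\leq 2,\qquad \dim K_U\leq 3.
\end{equation}
Such Lagrangians form a dense open subset $\mathcal U\subset LG(10,\bw3W)$. We fix $A\in\mathcal U$ and abbreviate $X_1:=X_A$, $X_2:=X_{A^\vee}$ and $Y:=Y_A$. We need only the following basic properties of these varieties.

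\begin{enumerate}
\item[(a)] Each $X_i$ is an integral sextic hypersurface. Its singular locus is the smooth irreducible surface where $A\cap F_v$, respectively $A\cap \bw3H$, has dimension $2$. The two sextics are projectively dual. See \cite{O1} and \cite[Appendix B]{DK}.

\item[(b)] The double cover $p_i\colon \tX_i\to X_i$ is the quotient of a hyper-K\"ahler fourfold of $K3^{[2]}$-type by an involution $\iota_i$ which changes the sign of the symplectic form $\sigma_i$. The fixed locus of $\iota_i$ maps isomorphically onto $\Sing X_i$. The polarization $h_i:=p_i^*c_1(\oo(1))$ satisfies $q(h_i)=2$. See \cite{O1}.

\item[(c)] The variety $Y$ is a sixfold, and $\Sing Y$ is the threefold where $\dim K_U=3$. The double cover $p_Y\colon\tY\to Y$ is \'etale outside $\Sing Y$, and $\tY$ is a hyper-K\"ahler sixfold of $K3^{[3]}$-type with a polarization of square $4$ and divisibility $2$. See \cite[Theorem 1.1]{IKKR}. We write $\sigma_Y$ for its symplectic form.

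\item[(d)] Locally on $\mathcal U$ the double covers form smooth families of polarized manifolds \cite{O3,IKKR}. The family of double EPW cubes dominates a $20$-dimensional component of the moduli space \cite{IKKR}, so $\tY_A$ has Picard number one for very general $A$.
\end{enumerate}

By (a) and (b), the sextic $X_i$ has trivial canonical class and transversal $A_1$ singularities. It is therefore not uniruled, and no rational curve in $X_i$ passes through a very general point.

We also use two standard facts on manifolds of $K3^{[n]}$-type (see \cite{D}). First, for polarizations as in (b) and (c), the primitive lattices are all abstractly isometric to
\begin{equation}\label{eq:lattice}
\Lambda:=\mathbf U^{\oplus2}\oplus E_8(-1)^{\oplus 2}\oplus\langle-2\rangle^{\oplus2},
\end{equation}
where $\mathbf U$ is the hyperbolic plane. Second, the Fujiki relation reads $\int_{\tX_i}\beta^4=3q(\beta)^2$ and $\int_{\tY}\alpha^6=15q(\alpha)^3$. If $\beta$ is primitive, applying it to $\beta+th_i$ gives
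\begin{equation}\label{eq:fujiki}
\int_{\tX_i}\beta^3h_i=0,\qquad \int_{\tX_i}\beta^2h_i^2=2q(\beta).
\end{equation}

Finally, let $Z\subsetneq\PP^5$ be an irreducible subvariety. Its conormal variety, the closure of the set of pairs consisting of a smooth point and a tangent hyperplane at that point, has dimension $4$. The biduality theorem \cite[Chapter 1]{GKZ} says that it is also the conormal variety of the dual $Z^\vee$; in particular $Z^{\vee\vee}=Z$.

\section{The incidence divisor}\label{sec:divisor}

Let $M:=\tX_1\times\tX_2$. For $z\in M$ we denote by $[v_z]\in X_1$ and $[H_z]\in X_2$ the images of its two coordinates. The fibers of $z\mapsto([v_z],[H_z])$ are the orbits of the group $\Gamma\cong(\ZZ/2)^2$ generated by $\iota_1$ and $\iota_2$. The pullback of the flag variety in $\PP(W)\times\PP(W^\vee)$ is the $\Gamma$-invariant sevenfold
$$D=\{z\in M\mid v_z\in H_z\},$$
an ample divisor of class $h_1+h_2$. We call a Zariski open subset of $D$ \emph{large} if it is smooth and its complement has dimension at most $5$.

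\begin{lem}\label{lem:lefschetz}
The divisor $D$ is integral and $\dim\Sing D\leq4$. Every large open subset $V\subset D$ is simply connected, and $H_2(V,\ZZ)\to H_2(M,\ZZ)$ is surjective.
\end{lem}

\begin{proof}
If $D$ is singular at $z=(x_1,x_2)$, then the divisor $p_1^{-1}(\PP(H_z))\subset\tX_1$ is singular at $x_1$. By (b), the hyperplane $\PP(H_z)$ is then tangent at $[v_z]$ either to the smooth part of $X_1$ or to the surface $\Sing X_1$. So $([v_z],[H_z])$ lies in one of two conormal varieties, and $\dim \Sing D\leq4$. It follows that $D$ is normal. Being ample, it is connected, hence integral.

Five general members of a very ample linear system on $M$ cut out a smooth threefold $M_3$. The surface $S:=M_3\cap D$ is smooth, is ample in $M_3$, and lies in the smooth locus $D_{\mathrm{sm}}$. By the Lefschetz hyperplane theorem, $\pi_1(S)=\pi_1(M)=1$ and $H_2(S,\ZZ)\to H_2(M,\ZZ)$ is surjective. The fundamental group of a general linear section of positive dimension of a smooth irreducible quasi-projective variety surjects onto that of the variety \cite[Theorem 1.1]{FL}. Both assertions therefore hold for $V=D_{\mathrm{sm}}$. They hold for every large $V$, since removing a closed subvariety of codimension at least $2$ from a smooth variety changes neither $\pi_1$ nor $H_2$.
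\end{proof}

\begin{lem}\label{lem:forms}
Let $\hD\to D$ be a projective resolution of singularities and let $j=(j_1,j_2)\colon\hD\to \tX_1\times\tX_2$ be the induced map. Then $H^{2,0}(\hD)$ is spanned by $j_1^*\sigma_1$ and $j_2^*\sigma_2$.
\end{lem}

\begin{proof}
A general fiber $\widehat B$ of $j_2$ is a resolution of $B:=p_1^{-1}(\PP(H))\subset\tX_1$, where $[H]\in X_2$ is general. By (a) and biduality, the Gauss map $X_1\dashrightarrow X_2$ is birational. Thus $\PP(H)$ is tangent to the smooth part of $X_1$ at a single point. The Gauss map is \'etale there, which means that the hyperplane section has a node. Biduality also gives $(\Sing X_1)^\vee\neq X_2$, so $\PP(H)$ is transverse to $\Sing X_1$. Hence $B$ has two nodes and no other singular points. Nodes are rational singularities, so Kodaira vanishing for $\oo_{\tX_1}(-B)$ yields
$$H^k(\tX_1,\oo)\cong H^k(B,\oo)\cong H^k(\widehat B,\oo)\qquad\text{for }k\leq2.$$
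Therefore $\widehat B$ is connected, $H^{1,0}(\widehat B)=0$, and $H^{2,0}(\widehat B)$ is spanned by the restriction of $j_1^*\sigma_1$.

Let $\eta\in H^{2,0}(\hD)$. After subtracting a multiple of $j_1^*\sigma_1$ we may assume that $\eta$ restricts to zero on $\widehat B$. This is a cohomological condition, so it holds for all fibers over the open set $O\subset\tX_2$ above which $j_2$ is smooth. These fibers carry no holomorphic $1$-forms, so the image of $\eta$ in $j_2^*\Omega^1_O\otimes\Omega^1_{j_2}$ vanishes too. Hence $\eta=j_2^*\eta'$ over $O$, for a $2$-form $\eta'$ on $O$. Up to a non-zero factor, $\eta'$ is the trace of the restriction of $\eta$ to a smooth projective fourfold in $\hD$ dominating $\tX_2$. So $\eta'$ extends to $\tX_2$, and it is a multiple of $\sigma_2$.
\end{proof}

\section{The map to the EPW cube}\label{sec:map}

We call a flag $v\in H$ \emph{admissible} if
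$$\dim A\cap F_v=\dim A\cap\bw3H=1\qquad\text{and}\qquad A\cap F_v\cap\bw3H=0.$$

\begin{lem}\label{lem:flag}
An admissible flag determines two distinct $3$-spaces $U$ with $v\in U\subset H$, and these form an \'etale double cover of the variety of admissible flags. Each of them satisfies
$$[U]\in Y\qquad\text{and}\qquad v\wedge K_U\subset\bw3U\wedge H.$$
\end{lem}

\begin{proof}
Choose a basis of $W$ with $v=e_1$ and $H=\langle e_1,\dots,e_5\rangle$, and write $e_{ijk}=e_i\wedge e_j\wedge e_k$. Put $E:=H/\langle v\rangle$ and $R:=F_v\cap\bw3H=v\wedge\bw2H$, so that $R^\perp=F_v+\bw3H$. The map $e\mapsto v\wedge e\wedge e_6$ identifies $E$ with $F_v/R$, canonically up to a scalar, and the symplectic form then identifies $\bw3H/R$ with $E^\vee$. Thus
$$R^\perp/R=E\oplus E^\vee.$$
Since $A\cap R=0$, the space $A\cap R^\perp$ maps isomorphically onto a Lagrangian $\bar A\subset E\oplus E^\vee$. By admissibility, $\bar A$ meets each summand in a line. Its projection $E_3\subset E$ therefore has dimension $3$, and
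$$\bar A=\{(e,\xi)\in E_3\oplus E^\vee\mid \xi|_{E_3}=b(e,\cdot)\}$$
for a symmetric bilinear form $b$ on $E_3$ whose kernel is the line $\bar A\cap E$. So $b$ has rank $2$, and it defines a pair of distinct lines in $\PP(E_3)$. For each of these lines $\PP(E_2)$, let $U\subset H$ be the preimage of $E_2$. All the ranks involved are constant, so the conic varies algebraically with the flag and its components form an \'etale double cover.

We may assume that $U=\langle e_1,e_2,e_3\rangle$. The elements $(e,\xi)\in\bar A$ with $e\in E_2$ form a space of dimension $3$, and they satisfy $\xi|_{E_2}=0$. So $\dim A\cap T'=3$, where
$$T':=R+\langle e_{126},e_{136},e_{234},e_{235}\rangle$$
is the preimage in $R^\perp$ of the Lagrangian $E_2\oplus\Ann(E_2)$. Comparing bases, we find
$$T'=N\oplus\langle e_{145}\rangle,\qquad T_U=N\oplus\langle e_{236}\rangle,$$
where $N:=\langle e_{123},e_{124},e_{125},e_{126},e_{134},e_{135},e_{136},e_{234},e_{235}\rangle$. In particular $\dim K_U\geq\dim A\cap N\geq2$, that is, $[U]\in Y$.

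Since $e_{145}\wedge e_{236}\neq0$, no element of $T'\setminus N$ is orthogonal to an element of $T_U\setminus N$. If $K_U$ were not contained in $N$, we would thus have $A\cap T'\subset N$ and $\dim K_U\geq4$, against \eqref{eq:general}. Hence
\[
v\wedge K_U\subset v\wedge N=\langle e_{123}\wedge e_4,\ e_{123}\wedge e_5\rangle=\bw3U\wedge H.\qedhere
\]
\end{proof}

The last inclusion usually allows us to recover $H$. Define a subspace $W(U,v)\subset W$ containing $U$ by the equality $v\wedge K_U=\bw3U\wedge W(U,v)$. It depends only on $U$ and $[v]$, and in the situation of the lemma
\begin{equation}\label{eq:recover}
W(U,v)\subset H,\qquad \dim W(U,v)=3+\dim K_U-\dim K_U\cap F_v,\qquad \dim K_U\cap F_v\leq1.
\end{equation}
So $\dim W(U,v)\geq4$, and $H=W(U,v)$ as soon as $\dim K_U=3$ or $K_U\cap F_v=0$.

\begin{prop}\label{prop:map}
There are a large open subset $V\subset D$ and a morphism $f\colon V\to\tY$ with the following property. For $z\in V$ the flag $v_z\in H_z$ is admissible, the space $U_z$ defined by $[U_z]=p_Y(f(z))$ is one of the two given by Lemma \ref{lem:flag}, and $\dim K_{U_z}=2$.
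\end{prop}

\begin{proof}
The points $z\in D$ with $[v_z]\in\Sing X_1$ or $[H_z]\in\Sing X_2$ form a set of dimension $2+3=5$. If $[v]$ is a smooth point of $X_1$, the generator of $A\cap F_v$ lies in $\bw3H$ for at most one $H$, because every $3$-vector in a space of dimension $4$ is decomposable. So the remaining points with a non-admissible flag form a set of dimension at most $4$. The smooth points of $D$ with an admissible flag thus form a large open subset $V'$. It is simply connected by Lemma \ref{lem:lefschetz}, so the double cover of Lemma \ref{lem:flag} has a section over $V'$. This gives a morphism $g\colon V'\to Y$, $z\mapsto[U_z]$.

If $[U_z]\in\Sing Y$, then $H_z=W(U_z,v_z)$. Such a point $z$ is determined up to $\Gamma$ by a point $[U]$ of the threefold $\Sing Y$ and a point of the plane $\PP(U)$. Hence $\dim g^{-1}(\Sing Y)\leq5$, and $V:=V'\setminus g^{-1}(\Sing Y)$ is again large. Since $V$ is simply connected and $p_Y$ is \'etale over $g(V)$, the map $g|_V$ lifts to $\tY$.
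\end{proof}

We now fix a projective resolution $\hD\to D$ which is an isomorphism over $V$ and on which $f$ extends to a morphism $\hf\colon\hD\to\tY$.

\begin{prop}\label{prop:degree}
The morphism $\hf$ is surjective, and the degree $d$ of $j_1^*h_1$ on its general fiber satisfies $1\leq d\leq6$.
\end{prop}

\begin{proof}
Let $z_0\in V$ be very general, so that no rational curve in $X_1$ passes through $[v_{z_0}]$ and no rational curve in $X_2$ passes through $[H_{z_0}]$. In particular $\PP(U_{z_0})\not\subset X_1$.

We claim that $K_{U_z}\cap F_{v_z}=0$ for some $z\in V$. Suppose not. As $\dim V>\dim\tY$, there is an irreducible curve $C\subset V$ through $z_0$ along which $U_z=U$ is constant. A non-decomposable $3$-vector lies in $F_v$ for at most one $[v]$, which depends algebraically on it. Hence
$$\{[v]\in X_1\mid K_U\cap F_v\neq0\}$$
is the image of a closed subset of the line $\PP(K_U)$, so it is finite or a rational curve. It contains $[v_z]$ for all $z\in C$, and by the choice of $z_0$ it is finite. Thus $[v_z]$ is constant on $C$, and $H_z$ is not. But all these $H_z$ contain the $4$-space $W(U,v_{z_0})$. So $X_2$ contains a line through $[H_{z_0}]$, a contradiction. This proves the claim.

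By the claim and \eqref{eq:recover}, there is a dense open subset $V_0\subset V$ on which $H_z=W(U_z,v_z)$ and $\PP(U_z)\not\subset X_1$. Each fiber of the map
\begin{equation}\label{eq:injective}
V_0\longrightarrow\tY\times X_1,\qquad z\longmapsto(f(z),[v_z])
\end{equation}
is then contained in a $\Gamma$-orbit. So the fiber of $f|_{V_0}$ through $z$ maps with finite fibers to the plane sextic $\PP(U_z)\cap X_1$. It has dimension at most one, and $\hf$ is surjective.

By Lemma \ref{lem:forms} we can write $\hf^*\sigma_Y=c_1j_1^*\sigma_1+c_2j_2^*\sigma_2$. This form has rank $6$ at a general point, while each summand has rank at most $4$. The two summands are therefore linearly independent. A non-trivial element $\gamma\in\Gamma$ changes the sign of one or both of them, so $f\circ\gamma\neq f$ as rational maps. After shrinking $V_0$, the map \eqref{eq:injective} is thus injective. A general fiber of $\hf$ is a smooth curve all of whose components meet $V_0$. Consequently $p_1\circ j_1$ maps it birationally onto a union of components of a plane sextic, and $d$ is the degree of this union.
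\end{proof}

\section{Hodge structures}\label{sec:hodge}

In this section we assume that $\tY$ has Picard number one, and we put $L:=\Hp(\tY,\ZZ)$. The polarized Hodge structure $L\otimes\QQ$ has $h^{2,0}=1$ and contains no non-zero Hodge class, so it is irreducible. In particular, every morphism from $L$ to a torsion-free Hodge structure of type $(1,1)$ is zero.

\begin{lem}\label{lem:phi}
There are unique morphisms of integral Hodge structures $\phi_i\colon L\to\Hp(\tX_i,\ZZ)$, $i=1,2$, such that
$$\hf^*\alpha=j_1^*\phi_1(\alpha)+j_2^*\phi_2(\alpha)\qquad\text{for all }\alpha\in L.$$
\end{lem}

\begin{proof}
The manifold $\hD$ contains $V$ as a dense open subset. By Lemma \ref{lem:lefschetz}, it is simply connected and $j_*\colon H_2(\hD,\ZZ)\to H_2(M,\ZZ)$ is surjective. Applying $\Hom(-,\ZZ)$, we see that
$$j^*\colon H^2(\tX_1,\ZZ)\oplus H^2(\tX_2,\ZZ)=H^2(M,\ZZ)\longrightarrow H^2(\hD,\ZZ)$$
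is injective with torsion-free cokernel. This cokernel is of type $(1,1)$ by Lemma \ref{lem:forms}, so $L$ maps to zero in it. Hence $\hf^*|_L$ factors uniquely through $j^*$, which defines $\phi_1$ and $\phi_2$. The morphisms $L\to\ZZ(-1)$, $\alpha\mapsto q(\phi_i(\alpha),h_i)$, vanish for the same reason, so the classes $\phi_i(\alpha)$ are primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:map}]
In view of Propositions \ref{prop:map} and \ref{prop:degree} and Lemma \ref{lem:phi}, it remains to show that $\phi_1$ and $\phi_2$ are bijective isometries. Let $\alpha\in L$ and $\alpha_i:=\phi_i(\alpha)$. We compute $\int_{\hD}(\hf^*\alpha)^6\,j_1^*h_1$ in two ways. Pushing forward to $\tY$ gives
$$d\int_{\tY}\alpha^6=15\,d\,q(\alpha)^3.$$
Pushing forward to $M$ and using \eqref{eq:fujiki} gives
\begin{align*}
\int_M(\alpha_1+\alpha_2)^6\,h_1(h_1+h_2)
&=\binom62\int_{\tX_1}\alpha_1^2h_1^2\int_{\tX_2}\alpha_2^4+\binom63\int_{\tX_1}\alpha_1^3h_1\int_{\tX_2}\alpha_2^3h_2\\
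&=15\cdot2q(\alpha_1)\cdot3q(\alpha_2)^2.
\end{align*}
We obtain an identity of polynomials on $L\otimes\QQ$:
$$6\,(q\circ\phi_1)\,(q\circ\phi_2)^2=d\,q^3.$$
Here $d\neq0$, and $q$ is irreducible because it has rank $22$. By unique factorization, $q\circ\phi_i=m_iq$ for non-zero rational numbers $m_i$ with
$$6\,m_1m_2^2=d.$$
By \eqref{eq:lattice} there are $\alpha,\alpha'\in L$ with $q(\alpha,\alpha')=1$, so $m_i=q(\phi_i(\alpha),\phi_i(\alpha'))$ is an integer. It is positive, since the source and the target of $\phi_i$ both have signature $(2,20)$. As $d\leq6$, we conclude that $m_1=m_2=1$. Thus $\phi_i$ is an isometric embedding between lattices of the same rank and discriminant, and so it is bijective.
\end{proof}

\section{Period maps}\label{sec:periods}

A standard argument removes the assumption on the Picard number.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A\in\mathcal U$, and let $\mathcal B\subset\mathcal U$ be a small ball around $A$ over which the families in (d) are defined. Marking the primitive cohomology of the fibers by $\Lambda$, we get holomorphic period maps
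$$\mathcal P_X,\ \mathcal P_Y\colon\mathcal B\longrightarrow\PP(\Lambda\otimes\CC)$$
for the double EPW sextics and the double EPW cubes. For $\varphi$ in the countable group $O(\Lambda)$, let $\mathcal B_\varphi\subset\mathcal B$ be the closed analytic subset where $\mathcal P_X=\varphi\circ\mathcal P_Y$. By Theorem \ref{thm:map}, every $A'\in\mathcal B$ for which $\tY_{A'}$ has Picard number one lies in some $\mathcal B_\varphi$. By (d), the other points lie in a countable union of proper analytic subsets of $\mathcal B$. Baire's theorem now gives $\mathcal B_\varphi=\mathcal B$ for some $\varphi$. At the point $A$, this $\varphi$ is a Hodge isometry from $\Hp(\tY_A,\ZZ)$ onto $\Hp(\tX_A,\ZZ)$.
\end{proof}

\end{document}
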